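\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{Limit cycles of random fewnomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a planar differential system $\dot x_1=x_1f_1(x)$, $\dot x_2=x_2f_2(x)$, where $f_1,f_2$ are random real polynomials with a common support of cardinality~$t$. The coefficients are independent centered Gaussians, and each monomial may have its own variance. We prove that the expected number of limit cycles in the positive quadrant is at most $C(t\log t)^7$, with an absolute constant~$C$. The bound depends neither on the degree nor on the variances, and it holds for real exponent vectors. Thus the fewnomial version of Hilbert's 16th problem has a polynomial answer on average for these systems. The proof rests on a deterministic estimate for the number of limit cycles averaged over the rotations of a vector field.
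\end{abstract}

\maketitle

\section{Introduction}

The guiding principle of fewnomial theory is that the complexity of a real object is governed by the number of monomials in its equations, whatever their degrees. For the positive zeros of polynomial systems, the principle is a theorem of Khovanskii~\cite{kho}. The known bounds are exponential in the number $t$ of monomials; see~\cite{BS,WW}. Random systems behave much better. B\"urgisser, Erg\"ur and Tonelli-Cueto~\cite{BETC} proved that $n$ Gaussian polynomials in $n$ variables with a common support have at most $2^{1-n}\binom tn$ positive zeros in expectation. B\"urgisser~\cite{B} and Erg\"ur, Telek and Tonelli-Cueto~\cite{ETT} obtained polynomial bounds for mixed supports.

In many applications, these zeros are the equilibria of a differential equation. In the plane, this equation is the \emph{Kolmogorov system}
\begin{equation}\label{eq:kolm}
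 \dot x_1=x_1f_1(x),\quad \dot x_2=x_2f_2(x),\qquad
 f_i(x)=\sum_{a\in A}c_i(a)\,x_1^{a_1}x_2^{a_2},
\end{equation}
where $A\subseteq\R^2$ is finite. On the positive quadrant, every planar polynomial vector field has this form for some $A\subseteq\Z^2$.

After the equilibria, the objects to count are the \emph{limit cycles}, i.e., the isolated periodic orbits. Bounding their number in terms of the degree is the second part of Hilbert's 16th problem, and Smale's 13th problem asks for a polynomial bound~\cite{Il,Sm}. (A superpolynomial lower bound has recently been announced~\cite{Ge}.) The fewnomial principle asks for a bound in terms of the number of monomials. Gasull and Santana~\cite{GS} showed that such a bound must grow at least quadratically. As far as we know, no finite upper bound has been established, even on average. A basic obstacle is that limit cycles are the fixed points of a return map, to which neither Khovanskii's theorem nor the integral geometry of~\cite{B} applies.

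Limit cycles of random vector fields have been studied for dense polynomials. Brudnyi~\cite{Br} estimated the number of small cycles, Lundberg~\cite{Lu} proved a linear lower bound for the Kostlan ensemble, and Krishnapur, Lundberg and Nguyen~\cite{KLN} treated infinitesimal perturbations of a center. Our main result is a global upper bound in the random model of~\cite{BETC}, and the degree does not enter it.

\begin{thm}\label{th:main}
Let $A\subseteq\R^2$ have cardinality $t\ge2$ and let $\s_a>0$ for $a\in A$. Suppose that the coefficients $c_i(a)\sim N(0,\s_a^2)$ are independent. Then almost surely all periodic orbits of~\eqref{eq:kolm} in $\R^2_{>0}$ are hyperbolic limit cycles, and their expected number is at most
$$
 C\,(t\log t)^7 .
$$
Here $C$ is an absolute constant.
\end{thm}

If $f_1,f_2$ are ordinary polynomials, then the coordinate axes are invariant and the four quadrants contribute equally. The theorem then bounds the expected number of limit cycles in the whole plane.

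The proof starts from Duff's theory of rotated vector fields~\cite{Du}. Together with Descartes' rule, it shows that on average only $O(t)$ cycles around an equilibrium pass through any one scale (Proposition~\ref{pro:one-scale}). The main difficulty is that the number of scales is infinite, and that the exponents and variances can spread the structure of the field over arbitrarily distant scales. We single out polynomially many critical radii. Away from them, we cover the plane by straight segments along which the direction of the field is almost constant. A Riccati inequality (Proposition~\ref{pro:riccati}) then shows that the contribution of a scale decays exponentially with its distance from the critical radii.

\subsection{A lower bound and a conjecture}

The expected number of limit cycles can grow with~$t$.

\begin{prop}\label{pro:lower}
There is $c>0$ such that, for every positive multiple $t$ of $5$, the expectation in Theorem~\ref{th:main} is at least $ct$ for some support and variances.
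\end{prop}

The exponent $7$ is surely too large. Moreover, our method needs the law of the field to be invariant under rotations, so it does not cover the mixed supports of~\cite{B}. We expect the following.

\begin{conj}
The expectation in Theorem~\ref{th:main} is $O(t)$. A polynomial bound in $t$ remains true when $f_1$ and $f_2$ have different supports and variances.
\end{conj}

\subsection{Averaging over a single angle}

We pass to logarithmic coordinates $w=\log x$ and identify $\R^2$ with $\CC$. Writing $c_1(a)+ic_2(a)=\s_a\xi_a$ with $\s_a>0$ and $\xi_a\in\CC$, we turn \eqref{eq:kolm} into
\begin{equation}\label{eq:F}
 \dot w=F(w):=\sum_{a\in A}\s_a\xi_a\,e^{\langle a,w\rangle}.
\end{equation}
Let $N(F)$ denote the number of periodic orbits of~$F$. In Definition~\ref{def:kappa} we introduce a condition number $\kappa$ of the data $(A,\s,\xi)$. For random $\xi$, its logarithm is typically $O(\log t)$, uniformly in $A$ and~$\s$. Theorem~\ref{th:main} will follow from a deterministic statement.

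\begin{thm}\label{th:rot}
Every vector field~\eqref{eq:F} with $t$ terms and finite condition number $\kappa$ satisfies
$$
 \int_0^\pi N(e^{i\theta}F)\,d\theta\ \le\ C\,(t\log\kappa)^7 .
$$
\end{thm}

We do not obtain a bound for every individual system. However, a small relative perturbation of an arbitrary system has few limit cycles.

\begin{cor}\label{cor:smooth}
Let $F$ be any vector field~\eqref{eq:F} with $t\ge2$ terms and let $0<\e\le1$. Multiply its $a$th coefficient by $e^{i\theta}(1+\e\zeta_a)$, where $\theta$ is uniform in $[0,\e]$, the $\zeta_a$ are uniform in the unit disc, and all these variables are independent. Then the expected number of periodic orbits is at most $C\e^{-1}\big(t\log(t/\e)\big)^7$.
\end{cor}

\section{Preliminaries}

The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants, which may change from line to line. We write $Yh$ for the derivative of a function $h$ along a vector field~$Y$.

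Suppose that $A$ lies on a line with direction $u\ne0$. After a change of time, $\langle u,w\rangle$ then solves a scalar autonomous equation. It would thus be constant on a periodic orbit, which is impossible. So we assume from now on that $A$ affinely spans $\R^2$. In particular, $t\ge3$.

\subsection{Chambers and local norms}

Put $\ell_a(w):=\langle a,w\rangle+\log\s_a$ and $U_b:=\{w\mid \ell_b(w)=\max_a\ell_a(w)\}$. We only consider those $b\in A$ for which $U_b$ has nonempty interior. These polygons cover the plane; they take the place of the normal cones in~\cite{B}. For such $b$, which we suppress from the notation, let
$$
 d_a:=\ell_b-\ell_a,\qquad G:=e^{-\ell_b}F=\sum_{a\in A}\xi_ae^{-d_a}.
$$
We have $d_a\ge0$ on $U_b$. To $w\in U_b$ we assign the norm
$$
 \|v\|_w:=\max_{a\in A}\frac{|\langle a-b,v\rangle|}{1+d_a(w)} .
$$

For $L>0$, the lines $d_a=L$ cut each $U_b$ into closed convex polygons with nonempty interior, which we call the \emph{$L$-chambers}. Each chamber comes with its index $b$ and with a set $S\subseteq A\setminus\{b\}$, such that on the chamber $d_a\le L$ for $a\in S$, and $d_a\ge L$ for $a\notin S\cup\{b\}$.

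\begin{lemma}\label{le:chambers}
The total number of $L$-chambers is at most $2t^2$.
\end{lemma}

\begin{proof}
The number of chambers in $U_b$ is at most $t$ plus the number of pairs of lines $d_a=L$, $d_{a'}=L$ that cross in the interior of~$U_b$. Such a crossing lies on the line $\ell_a=\ell_{a'}$. The restriction of the convex function $\max_{c\in A}\ell_c-\ell_a$ to this line has the value $L$ and a nonzero slope at the crossing. Hence each pair $\{a,a'\}$ contributes for at most two indices~$b$.
\end{proof}

\subsection{The condition number}

The following quantity is modelled on the condition number for real zero counting; see~\cite{BC}.

\begin{defi}\label{def:kappa}
The \emph{condition number} $\kappa\in[3,\infty]$ is the least number $\kappa\ge\max\{t,\sum_a|\xi_a|\}$ such that, for all $b$ and all $w\in U_b$,
$$
 |G(w)|\ge\kappa^{-1}\qquad\text{or}\qquad |DG(w)v|\ge\kappa^{-1}\|v\|_w\ \text{ for all }v\in\R^2 .
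$$
\end{defi}

Appendix~\ref{se:app} contains the proof of the following tail estimate.

\begin{prop}\label{pro:tail}
Let $K\ge1$. Suppose that the $\xi_a$ are independent, have densities bounded by $K$, and satisfy $\E|\xi_a|\le K$. Then $\Prob\{\kappa>1/\delta\}\le Ct^3K\delta^{1/8}$ for $0<\delta<1$. Consequently, $\E(\log\kappa)^7\le C(\log tK)^7$.
\end{prop}

Until the end of Subsection~\ref{se:pf-rot}, we fix $F$ with $\kappa<\infty$.

\begin{lemma}\label{le:local}
Let $w\in U_b$ satisfy $|G(w)|<\kappa^{-1}$, and let $B$ be the ball with center $w$ and radius $r:=1/(12\kappa^2)$ for the norm $\|\cdot\|_w$. With respect to this norm, we have $\|D^2G\|\le6\kappa$ on~$B$. For $w',w''\in B$ and $v\in\R^2$,
$$
 |DG(w')v|\ge\frac{\|v\|_w}{2\kappa},\qquad |G(w')-G(w'')|\ge\frac{\|w'-w''\|_w}{2\kappa}.
$$
If $|G(w)|<1/(24\kappa^3)$, then $B$ contains a zero $p$ of $F$, and $\|p-w\|_w\le2\kappa|G(w)|$.
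\end{lemma}

\begin{proof}
On $B$ we have $d_a\ge(d_a(w)-1)/2$. Since $(1+d)^2e^{(1-d)/2}\le6$ for $d\ge0$, the bound on $D^2G$ follows. So $DG$ differs from $DG(w)$ by at most $6\kappa r=1/(2\kappa)$ on~$B$, which gives the two inequalities. They imply that $G(B)$ contains the open disc of radius $r/(2\kappa)$ around~$G(w)$.
\end{proof}

\subsection{The number of equilibria}

We need a deterministic bound on the set $\cE$ of zeros of~$F$.

\begin{lemma}\label{le:zeros}
We have $\#\cE\le C(t\log\kappa)^2$.
\end{lemma}

\begin{proof}
Put $L:=20\log\kappa$. By Lemma~\ref{le:chambers}, it suffices to show that an $L$-chamber, with data $(b,S)$, contains $O(L^2)$ zeros. For such a zero $p$, let $B_p$ be the ball of radius $r/3$ around $p$ for $\|\cdot\|_p$. By Lemma~\ref{le:local}, we have $|G|\ge1/(72\kappa^3)$ on $\partial B_p$, and $G$ has winding number $\pm1$ there.

These balls are disjoint. Indeed, if $w\in B_p\cap B_{p'}$, then $1+d_a(w)$ differs from $1+d_a(p)$ and from $1+d_a(p')$ by factors in $[1-r/3,1+r/3]$. So $\|\cdot\|_p\le2\|\cdot\|_{p'}$ and $\|p-p'\|_p\le r$. Lemma~\ref{le:local} gives $p=p'$.

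On each $B_p$ we have $|d_a|\le2L$ for $a\in S$, and $d_a\ge(L-1)/2$ for $a\notin S\cup\{b\}$. We delete the latter terms from $G$. For $a\in S$, we replace $e^{-d_a}$ by a Taylor polynomial in $d_a$ of degree $O(L)$ with error at most $e^{-L}$. The resulting polynomial map $P\colon\R^2\to\CC$ satisfies $|P-G|\le\kappa e^{(1-L)/2}<1/(72\kappa^3)$ on every~$B_p$. Hence $P$ has a zero inside each $B_p$ and none on its boundary. By Milnor's bound~\cite{Mi}, the zero set of $P$ has $O(L^2)$ connected components.
\end{proof}

\section{Cycles of rotated vector fields}

\subsection{The angle function}

We first recall the basic facts on the family $e^{i\theta}F$, which go back to Duff~\cite{Du}; see also~\cite[\S4.6]{Pe}. They do not use $\kappa<\infty$. Let $\gamma$ be a periodic orbit of $e^{i\theta}F$. If $\theta'\not\equiv\theta\bmod\pi$, then $e^{i\theta'}F$ crosses $\gamma$ transversally, always towards the same side. So no periodic orbit of $e^{i\theta'}F$ meets~$\gamma$. On the union $\Omega$ of all periodic orbits of all the $e^{i\theta}F$, we therefore have a well defined \emph{angle function}
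$$
 \Theta\colon\Omega\to\R/\pi\Z ,
$$
which takes the value $\theta$ on the periodic orbits of $e^{i\theta}F$.

The derivative with respect to $\theta$ of the displacement after one turn along $\gamma$ is a nonzero multiple of
$$
 \int_0^{\text{period}}\exp\Big(-\int_0^s\mathrm{div}(e^{i\theta}F)\Big)\,|F|^2\,ds\ >\ 0 .
$$
By the implicit function theorem, $\Omega$ is open and $\Theta$ is analytic. Moreover, $\gamma$ is hyperbolic iff $D\Theta\ne0$ on~$\gamma$. Sard's theorem shows that, for almost all $\theta$, all periodic orbits of $e^{i\theta}F$ are hyperbolic.

By a \emph{cycle} we shall mean a hyperbolic periodic orbit of some $e^{i\theta}F$. The set $\cC$ of cycles is a one-dimensional manifold with countably many components and local coordinate~$\theta$. We give it the measure $\mu=|d\theta|$, so that
\begin{equation}\label{eq:mu}
 \int_0^\pi N(e^{i\theta}F)\,d\theta=\mu(\cC).
\end{equation}

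Let $\psi:=\arg F$. Near a cycle $\gamma$, the periodic orbits have the unit tangent field $\tau=\pm e^{i(\psi+\Theta)}$ and the normal field $\nu:=i\tau$. We have $\tau\Theta=0$, and we choose the sign such that $g:=\nu\Theta=|\nabla\Theta|>0$. A prime will denote the derivative along~$\tau$.

\begin{lemma}\label{le:transport}
For a smooth vector field $Y$, the function $q:=Y\Theta=\langle Y,\nu\rangle g$ satisfies along $\gamma$
\begin{equation}\label{eq:transport}
 q'=-\big(q+Y\psi-\langle DY\,\tau,\nu\rangle\big)\,g .
\end{equation}
In particular, $(1/g)'=1+(\nu\psi)/g$.
\end{lemma}

\begin{proof}
Since $\tau\Theta=0$, we have $q'=[\tau,Y]\Theta=\langle[\tau,Y],\nu\rangle g$. Moreover, $[\tau,Y]=DY\,\tau-(Y\psi+q)\nu$. This gives~\eqref{eq:transport}. For $Y=\nu$ we have $\langle D\nu\,\tau,\nu\rangle=0$, hence $g'=-(g+\nu\psi)g$.
\end{proof}

\subsection{Counting at one scale}

Fix $p\in\R^2$. Let $\cC_p$ be the set of cycles surrounding $p$, and put
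$$
 \rho(w):=\log|w-p|_\infty,\qquad \rho_-(\gamma):=\min_\gamma\rho,\qquad\rho_+(\gamma):=\max_\gamma\rho .
$$
The functions $\rho_\pm$ on $\cC_p$ are locally Lipschitz in~$\theta$. They are injective, because distinct cycles around $p$ are disjoint and nested.

\begin{prop}\label{pro:one-scale}
Let $I\subseteq\R$ be an interval of length one. The set of cycles $\gamma\in\cC_p$ that meet $\rho^{-1}(I)$ has measure at most $Ct$.
\end{prop}

\begin{proof}
Let $\chi\ge0$ be a Lipschitz function with compact support. Lemma~\ref{le:transport} and integration by parts give
$$
 \oint_\gamma\chi\,ds=-\oint_\gamma\frac{\chi'+\chi\,\nu\psi}{g}\,ds\ \le\ \oint_\gamma\frac{|\nabla\chi|+\chi|\nabla\psi|}{|\nabla\Theta|}\,ds .
$$
By the coarea formula for $\Theta$, we obtain
\begin{equation}\label{eq:coarea}
 \int_{\cC}\Big(\oint_\gamma\chi\,ds\Big)d\mu(\gamma)\ \le\ \int_{\{F\ne0\}}\big(|\nabla\chi|+\chi|\nabla\psi|\big)\,dw .
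\end{equation}

On any line, $\im(e^{-i\alpha}F)$ is a real exponential sum with at most $t$ terms. By Descartes' rule, it has at most $t-1$ zeros unless it vanishes identically, in which case $\psi$ is locally constant on the line. Integrating over $\alpha\in[0,\pi)$, we see that $\psi$ has total variation at most $\pi(t-1)$ on every line.

Now let $R:=e^{\max I}$. Choose $0\le\chi\le1$ with $|\nabla\chi|\le1/R$ such that $\chi=1$ where $|w-p|_\infty\le2R$, and $\chi=0$ where $|w-p|_\infty\ge3R$. Using horizontal and vertical lines, we bound the right-hand side of~\eqref{eq:coarea} by $CtR$. A cycle as in the statement either leaves the square $|w-p|_\infty\le2R$, or surrounds $p$ inside it. In both cases $\oint_\gamma\chi\,ds\ge R/e$, and the assertion follows.
\end{proof}

\subsection{Ruled annuli}

In this subsection we take $p=0$. Let $0<\lambda\le1/16$ and $0<r_0\le\lambda^2r_1$. We consider the square annulus $Q$ and its core $Q^\circ$, given by
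$$
 Q:=\{r_0\le|w|_\infty\le r_1\},\qquad Q^\circ:=\{r_0/\lambda\le|w|_\infty\le\lambda r_1\}.
$$
A \emph{vertex} of a set of lines is the intersection point of two nonparallel members.

\begin{lemma}\label{le:ruling}
Let $\cL$ be a finite set of lines that contains the two diagonals of $Q$ and has no vertex in~$Q$. Then $Q$ is a disjoint union of segments joining its two boundary squares, called \emph{rays}, such that each ray is contained in or disjoint from each line of~$\cL$. There is a Lipschitz, piecewise smooth map $Z\colon Q\to\R^2$, constant on rays, such that $Y(w):=w-Z(w)$ is tangent to the rays and $Y\rho=1$. The total variation of $Z$ over the circle of rays is at most $32r_0$. At every $w\in Q^\circ$ the following hold.
\begin{enumerate}
\item $|w|_\infty\le|Y|\le2|w|_\infty$ and $\|DZ\|\le4$.
\item If an affine function $h$ does not change sign on the ray through $w$, then $|Yh|\le2|h|$.
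\item If an affine function $h$ satisfies $|h|\le M$ on this ray, then $|Yh|\le4\lambda M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The diagonals cut $Q$ into four trapezoids, which we treat alike. Consider the one given by $r_0\le x\le r_1$, $|y|\le x$. As it contains no vertex, the lines of $\cL$ meet it in disjoint segments joining the sides $x=r_0$ and $x=r_1$. Interpolating linearly between consecutive segments, we obtain rays with endpoints $(r_0,y_0)$ and $(r_1,y_1)$, where $y_1$ is a strictly increasing, piecewise linear function of~$y_0$. Such a ray lies on the line $y=\alpha+\beta x$, where
$$
 \alpha=\frac{r_1y_0-r_0y_1}{r_1-r_0}.
$$
We put $Z:=(0,\alpha)$, so that $Y=(x,\beta x)$. Note that $Z=0$ on the diagonals, so the four pieces fit together. We have $|\alpha|\le4r_0$, and the variation of $\alpha$ over the trapezoid is at most~$8r_0$.

On $Q^\circ$ we get $|\beta|\le1+4\lambda$, which gives the bounds on $|Y|$. For fixed $x$, we have $(r_1-r_0)\,dy=(r_1-x)\,dy_0+(x-r_0)\,dy_1$, where $dy_0,dy_1$ have the same sign. Hence
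$$
 |\partial_y\alpha|\le\max\Big\{\frac{r_1}{r_1-x},\frac{r_0}{x-r_0}\Big\}\le2 .
$$
Since $\partial_x\alpha=-\beta\,\partial_y\alpha$, we obtain $\|DZ\|\le4$.

Finally, on a ray, $h$ is an affine function of $x\in[r_0,r_1]$, and $Yh=x\,dh/dx$. Assertion (2) follows from $\min\{x-r_0,r_1-x\}\ge x/2$, and (3) from $x\le\lambda r_1$.
\end{proof}

The field $Y$ is close to the generator $w$ of the dilations, but $DY$ need not be close to the identity. The point of the next result is that the resulting error vanishes when the cycle is tangent to a ray. For this reason, we need no lower bound on the angle between cycles and rays.

\begin{prop}\label{pro:riccati}
In the setting of Lemma~\ref{le:ruling}, let $\gamma\in\cC_0$ be contained in $Q^\circ$ and suppose that $|Y\psi|\le\e$ on~$\gamma$. Then
$$
 \max_\gamma|Y\Theta|\le m_0:=\max\{8\e,\,32\sqrt\lambda\}.
$$
Consequently, $|d\rho_\pm/d\theta|\ge1/m_0$ at $\gamma$, whenever this derivative exists.
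\end{prop}

\begin{proof}
The analytic curve $\gamma$ meets every line in finitely many points. So $q=Y\Theta$ is Lipschitz on $\gamma$ and satisfies~\eqref{eq:transport} outside a finite set. Put $\eta:=\langle Y,\nu\rangle$, so that $q=\eta g$. Since $DY=I-DZ$, equation~\eqref{eq:transport} implies
$$
 |q|'\le\big(-|q|+\e+|Z'|\big)\,g\qquad\text{where }q\ne0 .
$$
From $DZ\,Y=0$ and $\|DZ\|\le4$ we get $|Z'|\le4|\eta|/|Y|$. Therefore,
$$
 |Z'|\,g\ \le\ \Big(\frac{|q|}2+\frac{|Z'|^2}{2|q|}\Big)g\ =\ \frac{|q|g}2+\frac{|Z'|^2}{2|\eta|}\ \le\ \frac{|q|g}2+\frac{2|Z'|}{|Y|}.
$$
Using $g\ge|q|/|Y|$, we conclude that
\begin{equation}\label{eq:ricc}
 |q|'\ \le\ -\frac{q^2}{4|Y|}+\frac{2|Z'|}{|Y|}\qquad\text{where }|q|\ge4\e,\ q\ne0 .
\end{equation}

Let $m:=\max_\gamma|q|$ and assume $m>8\e$. Start at a point where $|q|=m$ and follow $\gamma$ backwards. As long as $q\ne0$, we have $\eta\ne0$, so the rays are crossed monotonically. We stop as soon as either $|q|=m/2$, or one full turn through the circle of rays is completed. One of these events occurs, since $\gamma$ is closed. On the resulting arc, \eqref{eq:ricc} holds, and
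$$
 \int\frac{2|Z'|}{|Y|}\,ds\le\frac{2\cdot32r_0}{r_0/\lambda}=64\lambda .
$$
In the first case, integrating~\eqref{eq:ricc} gives $m/2\le64\lambda$, hence $m\le32\sqrt\lambda$. In the second case, the polar angle varies by at least $\pi$ on the arc, so $\int ds/|Y|\ge\int ds/(2|w|)\ge1$. As $|q|$ is maximal at the end of the arc, \eqref{eq:ricc} gives $0\le-m^2/16+64\lambda$. So again $m\le32\sqrt\lambda$.

For the last assertion, let $w(s)$ be the trajectory of $Y$ starting at a point of $\gamma$ where $\rho$ is minimal. For small $|s|$, the point $w(s)$ lies on the nearby cycle $\gamma_s$ with angle $\Theta(w(s))$. We have $\rho_-(\gamma_s)\le\rho(w(s))=\rho_-(\gamma)+s$, with equality for $s=0$. Differentiating at $s=0$ yields $(d\rho_-/d\theta)\cdot q(w(0))=1$. The argument for $\rho_+$ is the same.
\end{proof}

\section{Fewnomial vector fields}

We now construct rulings to which Proposition~\ref{pro:riccati} applies, and we deduce the results stated in the introduction.

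\subsection{The critical radii}

Let $z\in\cE$ be a zero of~$F$. The real linear map $DF(z)$ is invertible. Choose an orthonormal basis $e_1,e_2$ of $\R^2$ whose images under $DF(z)$ are orthogonal, and define the affine functions
\begin{equation}\label{eq:h}
 h_{z,k}(w):=|DF(z)e_k|\cdot\langle w-z,e_k\rangle\qquad(k=1,2).
\end{equation}
They are the coordinates of $DF(z)(w-z)$ in an orthonormal basis.

Fix $p\in\cE$. For $T\ge5$, let $\cL_T$ consist of the following lines:
\begin{itemize}
\item the two diagonals through $p$;
\item the lines $\ell_a-\ell_{a'}=T$, for distinct $a,a'\in A$;
\item for each $z\in\cE$, the lines $h_{z,1}=0$, $h_{z,2}=0$, $h_{z,1}=\pm Th_{z,2}$ and $h_{z,2}=\pm Th_{z,1}$.
\end{itemize}
By Lemma~\ref{le:zeros}, their number $n$ satisfies $n\le C(t\log\kappa)^2$. Every zero of $F$ is a vertex of~$\cL_T$. The vertices move with $T$, but for a good choice of $T$ they stay near a fixed set of scales.

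\begin{lemma}\label{le:radii}
There is a set $\cR\subseteq\R$ with $1\le\#\cR\le n^2$ that has the following property. For every $T_0>12n^2$, there is $T\in[T_0/2,T_0]$ such that all vertices $w\ne p$ of $\cL_T$ satisfy $\dist(\rho(w),\cR)\le5\log T$.
\end{lemma}

\begin{proof}
The equations of the lines are affine in~$T$. By Cramer's rule, a pair of lines meets in $p+(P_1(T),P_2(T))/P_0(T)$, where the $P_k$ are polynomials of degree at most two. We ignore the pairs with $P_0=0$ or $P_1=P_2=0$. Write $\|P\|$ for the sum of the absolute values of the coefficients of $P$. Let $\cR$ consist of the numbers $\log\big(\max\{\|P_1\|,\|P_2\|\}/\|P_0\|\big)$ for the remaining pairs. Such pairs exist, since some line misses~$p$ and meets a diagonal.

The nonzero $P_k$ have at most $3n^2$ complex roots $u$ in total. So we can choose $T\in[T_0/2,T_0]$ at distance at least one from all of them. Then
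$$
 |T-u|\ge\max\{1,|u|-T\}\ge\frac{1+|u|}{T+2}.
$$
Factoring $P_k$ gives $(T+2)^{-2}\|P_k\|\le|P_k(T)|\le T^2\|P_k\|$. The assertion follows from $T^2(T+2)^2\le T^5$.
\end{proof}

We call the elements of $\cR$ the (logarithmic) \emph{critical radii} of~$p$.

\subsection{The direction of the field along rays}

The next result holds uniformly in the exponents and in the~$\s_a$.

\begin{prop}\label{pro:straight}
Let $T\ge5\kappa^2$ and $\lambda:=T^{-4}$. Let $Q$ be a square annulus centered at $p$ that contains no vertex of $\cL_T$, and let $Y$ be the field of Lemma~\ref{le:ruling} for~$\cL_T$. Then $|Y\psi|\le C\kappa/T$ on~$Q^\circ$.
\end{prop}

\begin{proof}
Fix $w\in Q^\circ$ and $b$ with $w\in U_b$. Since $G$ is a positive multiple of $F$, we have $Y\psi=\im(YG/G)$. We distinguish two cases.

\smallskip\noindent
\emph{Case 1: $|G(w)|\ge T^{-2}$.}
The ray through $w$ does not cross the lines $d_a=\pm T$. If $d_a(w)\le T$, then $|d_a|\le T$ on the ray, and Lemma~\ref{le:ruling}(3) gives $|Yd_a|\le4\lambda T$ at~$w$. Otherwise, $d_a>T$ on the ray, and Lemma~\ref{le:ruling}(2) gives $|Yd_a|\le2d_a$. Thus, at $w$,
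$$
 |YG|\le\sum_a|\xi_a|e^{-d_a}|Yd_a|\le\kappa\,(4\lambda T+2Te^{-T})\le C\kappa T^{-3},
$$
and the assertion follows.

\smallskip\noindent
\emph{Case 2: $|G(w)|<T^{-2}$.}
By Lemma~\ref{le:local}, there is $z\in\cE$ such that $v:=w-z$ satisfies $\|v\|_w\le2\kappa T^{-2}$. Note that $v\ne0$, because $z$ is a vertex. The map $J:=DG(z)$ is a positive multiple of $DF(z)$. Write $h_k:=h_{z,k}$. These functions do not change sign on the ray, so $|Yh_k|\le2|h_k|$ at $w$. This implies $|JY|\le2|Jv|$.

Lemma~\ref{le:local} now gives $\|v\|_w\le2\kappa|Jv|$ and $\|Y\|_w\le4\kappa|Jv|$. Together with the bound on $D^2G$, we obtain
\begin{align*}
 |G(w)-Jv|&\le3\kappa\|v\|_w^2\le12\kappa^3T^{-2}|Jv|,\\
 |YG(w)-JY|&\le6\kappa\|v\|_w\|Y\|_w\le48\kappa^3T^{-2}|Jv|.
\end{align*}
Since $T\ge5\kappa^2$, it follows that $Y\psi=\im(JY/Jv)+O(\kappa/T)$ at~$w$. It remains to show that, at $w$,
\begin{equation}\label{eq:wronski}
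 \Big|\im\frac{JY}{Jv}\Big|=\frac{|h_1\,Yh_2-h_2\,Yh_1|}{h_1^2+h_2^2}\le\frac CT .
\end{equation}

The numerator is at most $4|h_1h_2|$. So \eqref{eq:wronski} holds if $|h_1|\ge T|h_2|$ or $|h_2|\ge T|h_1|$ at~$w$. Otherwise, by the choice of $\cL_T$, we have $|h_1|<T|h_2|$ and $|h_2|<T|h_1|$ on the entire ray. By symmetry, we may assume that $|\langle v,e_1\rangle|\ge|v|/\sqrt2$. Then~\eqref{eq:h} shows that every point $w'$ of the ray satisfies
\begin{equation}\label{eq:compare}
 |h_1(w')|,\ |h_2(w')|\ \le\ \sqrt2\,T\,\frac{|w'-z|}{|v|}\,|h_1(w)| .
\end{equation}
The vertex $z$ lies either in the hole of $Q$ or outside its outer square.

If $z$ lies in the hole, then the inner endpoint $w_0$ of the ray satisfies $|w_0-z|\le C\lambda|v|$. The Wronskian of two affine functions on a segment is constant. So the numerator in~\eqref{eq:wronski} equals
$$
 |h_1(w_0)\,Yh_2(w)-h_2(w_0)\,Yh_1(w)| .
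$$
By~\eqref{eq:compare} and $|Yh_k|\le2|h_k|$, this is at most $CT\lambda\,(h_1(w)^2+h_2(w)^2)$.

If $z$ lies outside, then $|v|\ge r_1/2$, so $|w'-z|\le C|v|$ on the entire ray. By~\eqref{eq:compare} and Lemma~\ref{le:ruling}(3), we get $|Yh_k(w)|\le CT\lambda|h_1(w)|$ for $k=1,2$. This leads to the same bound on the numerator. As $T\lambda\le1/T$, we have proved~\eqref{eq:wronski}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:rot}}\label{se:pf-rot}

By Poincar\'e's index theorem, every cycle surrounds a zero of~$F$. In view of~\eqref{eq:mu} and Lemma~\ref{le:zeros}, it suffices to show for each $p\in\cE$ that
\begin{equation}\label{eq:goal}
 \mu(\cC_p)\le C\,n^2\,t\log\kappa .
\end{equation}
Indeed, $\#\cE$ and $n$ are both $O((t\log\kappa)^2)$.

For $\gamma\in\cC_p$, let $j(\gamma)$ be the distance of the interval $[\rho_-(\gamma),\rho_+(\gamma)]$ from the set $\cR$ of critical radii. Put $j_0:=C_0\log\kappa$, where $C_0$ is a sufficiently large absolute constant.

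A cycle with $j(\gamma)\le j_0$ meets $\rho^{-1}(I)$ for one of $O(n^2j_0)$ fixed intervals $I$ of length one. By Proposition~\ref{pro:one-scale}, these cycles have measure $O(n^2t\log\kappa)$.

Now let $j:=j(\gamma)>j_0$. Since $t\le\kappa$, we have $n\le C\kappa^4$. So for large $C_0$ we may apply Lemma~\ref{le:radii} with $T_0:=e^{j/10}$, and the resulting $T$ is at least $5\kappa^2$. Put $\lambda:=T^{-4}$, and let $Q$ be the annulus centered at $p$ with radii
$$
 r_0:=\lambda e^{\rho_-(\gamma)},\qquad r_1:=\lambda^{-1}e^{\rho_+(\gamma)}.
$$
Then $\gamma\subseteq Q^\circ$. Because $4\log T+5\log T<j$, the annulus $Q$ contains no vertex of~$\cL_T$. Propositions~\ref{pro:straight} and~\ref{pro:riccati} show that
$$
 \Big|\frac{d\rho_\pm}{d\theta}(\gamma)\Big|\ \ge\ \frac{T}{C\kappa}\ \ge\ e^{j/20}
$$
whenever these derivatives exist, which is the case for almost all~$\gamma$. The last inequality holds for large~$C_0$.

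The distance $j(\gamma)$ is attained at one of the endpoints $\rho_\pm(\gamma)$. Since $\rho_-$ and $\rho_+$ are injective and locally Lipschitz on $\cC_p$, the area formula gives
\begin{align*}
 \mu\{\gamma\in\cC_p\mid j(\gamma)>j_0\}
 &\le\sum_\pm\int_{\cC_p}e^{-\dist(\rho_\pm,\cR)/20}\,\Big|\frac{d\rho_\pm}{d\theta}\Big|\,d\mu\\
 &\le2\int_\R e^{-\dist(s,\cR)/20}\,ds\ \le\ 80\,n^2 .
\end{align*}
This proves~\eqref{eq:goal} and the theorem. \qed

\subsection{Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:smooth}}

The coefficient vectors for which $F$ has a nonhyperbolic periodic orbit form a $\s$-compact set, being the projection of a locally closed set of triples (coefficients, point, period). The number of hyperbolic periodic orbits is lower semicontinuous in the coefficients. So all the quantities below are measurable.

In Theorem~\ref{th:main}, the $\xi_a$ are independent standard Gaussian vectors in $\R^2$. Hence $e^{i\theta}F$ has the same law as $F$. For each $F$, almost all $\theta$ yield only hyperbolic periodic orbits. By Fubini's theorem, $F$ itself almost surely has only hyperbolic periodic orbits. Theorem~\ref{th:rot} and Proposition~\ref{pro:tail} with $K=2$ give
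$$
 \E N(F)=\frac1\pi\,\E\int_0^\pi N(e^{i\theta}F)\,d\theta\le Ct^7\,\E(\log\kappa)^7\le C(t\log t)^7 .
$$

For the corollary, write the given coefficients as $\s_au_a$ with $|u_a|=1$, and put $\xi_a:=u_a(1+\e\zeta_a)$. Proposition~\ref{pro:tail} applies with $K=2\e^{-2}$. The average over $\theta\in[0,\e]$ is at most $\e^{-1}$ times the integral in Theorem~\ref{th:rot}. \qed

\subsection{Proof of Proposition~\ref{pro:lower}}

The van der Pol field $(w_2+w_1-w_1^3,\,-w_1)$ has a hyperbolic limit cycle, which lies in some open disc $B$ around the origin. The cycle persists if we replace each $w_k$ by $(e^{\eta w_k}-1)/\eta$, for a small fixed $\eta>0$. So for the support
$$
 A_0:=\eta\,\{(0,0),(1,0),(2,0),(3,0),(0,1)\},
$$
the field $\sum_{a\in A_0}\xi_ae^{\langle a,w\rangle}$ with standard Gaussian $\xi_a$ has a hyperbolic limit cycle in $B$ with some probability $2c_0>0$.

Let $t=5m$ and let $M$ be large. We take the exponents $a+(jM,0)$ for $a\in A_0$ and $1\le j\le m$, with standard deviations $\exp(-jMa_1-j^2M^2/2)$. At $w=(kM,0)+v$, the field is a positive multiple of
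$$
 \sum_{j=1}^m\sum_{a\in A_0}\xi_{a,j}\exp\Big(\langle a,v\rangle+(j-k)M(v_1-a_1)-\tfrac12(j-k)^2M^2\Big).
$$
As $M\to\infty$, this converges in $C^1(B)$ to $\sum_a\xi_{a,k}e^{\langle a,v\rangle}$. Hence, for large $M$, each of the $m$ disjoint discs $(kM,0)+B$ contains a limit cycle with probability at least~$c_0$. \qed

\appendix

\section{Proof of Proposition~\ref{pro:tail}}\label{se:app}

The argument is a quantitative Sard estimate in the style of Yomdin~\cite{Yo}. We may assume that $\delta\le t^{-8}$. Put
$$
 M:=\delta^{-1/8},\qquad L:=2\log(1/\delta),\qquad s:=\sqrt\delta .
$$
By Markov's inequality, $\sum_a|\xi_a|>M$ has probability at most $tK\delta^{1/8}$.

Fix an $L$-chamber $V$ with data $(b,S)$. Condition on the $\xi_a$ with $a\ne b$, assuming that $\sum_{a\ne b}|\xi_a|\le M$. Write $G=\xi_b+H$ and $H_S:=\sum_{a\in S}\xi_ae^{-d_a}$. On $V$ we have $|H-H_S|\le Me^{-L}\le\delta$. Let $V'$ be the set of $w\in V$ such that $|DH(w)v|<\delta\|v\|_w$ for some~$v$. It does not depend on~$\xi_b$. If the condition of Definition~\ref{def:kappa} with $1/\delta$ in place of $\kappa$ fails at a point of $V$, then $-\xi_b$ lies in the $2\delta$-neighborhood of $H_S(V')$. We claim that this neighborhood has area
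\begin{equation}\label{eq:area}
 O(tL^2M^2s)=O(tL^2\delta^{1/4}).
\end{equation}

Suppose first that the vectors $a-b$, $a\in S$, do not span $\R^2$. If $S$ is empty, then $H_S=0$. Otherwise, choose $a\in S$ with $|a-b|$ maximal. On $V$, the function $H_S$ depends only on $d_a\in[0,L]$, and is $M$-Lipschitz in it. So $H_S(V)$ is a curve of length at most $ML$, which implies~\eqref{eq:area}.

Now suppose that these vectors span $\R^2$. Choose $a',a''\in S$ maximizing $|\det(a'-b,a''-b)|$. We use $(d_{a'},d_{a''})$ as coordinates, with the corresponding Euclidean norm. Then $V\subseteq[0,L]^2$. By Cramer's rule, the partial derivatives of $d_a$ are bounded by one in absolute value for all $a\in S$. Cover $[0,L]^2$ by $O(L^2/s^2)$ grid squares of side~$s$. On a square that meets $V$, the first and second derivatives of $H_S$ are $O(M)$. Consider a square containing a point $w\in V'$. There are two possibilities.

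If $|\nabla d_a|>(1+d_a(w))/s$ for some $a\in A$, then $w$ is within distance $s$ of the line $d_a=-1$. There are $O(tL/s)$ such squares, and the image of each has diameter $O(Ms)$. They contribute area $O(tLM^2s)$.

Otherwise, $\|v\|_w\le|v|/s$ for all $v$, and
$$
 |D(H-H_S)(w)v|\le M(1+L)e^{-L}\,|v|/s\le Cs|v| .
$$
Since $w\in V'$, there is $v\ne0$ with $|DH_S(w)v|\le Cs|v|$. By Taylor's formula, the $2\delta$-neighborhood of the image of the square lies in a rectangle with sides $O(Ms)$ and $O(Ms^2)$. These squares contribute area $O(L^2M^2s)$. This proves~\eqref{eq:area}.

The density of $\xi_b$ is at most $K$, and there are at most $2t^2$ chambers. Therefore,
$$
 \Prob\{\kappa>1/\delta\}\le tK\delta^{1/8}+Ct^3KL^2\delta^{1/4}\le Ct^3K\delta^{1/8}.
$$
It follows that $\log\kappa$ exceeds $8\log(Ct^3K)+8y$ with probability at most $e^{-y}$, for all $y\ge0$. This gives the moment bound. \qed

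\begin{thebibliography}{99}

\bibitem{BS} F.~Bihan and F.~Sottile, New fewnomial upper bounds from Gale dual polynomial systems, \emph{Mosc. Math. J.} 7 (2007), 387--407.

\bibitem{Br} A.~Brudnyi, Small amplitude limit cycles and the distribution of zeros of families of analytic functions, \emph{Ann. of Math.} 154 (2001), 227--243.

\bibitem{B} P.~B\"urgisser, Real zeros of mixed random fewnomial systems, \emph{Proc. ISSAC 2023}; arXiv:2301.00273.

\bibitem{BC} P.~B\"urgisser and F.~Cucker, \emph{Condition: The Geometry of Numerical Algorithms}, Springer, 2013.

\bibitem{BETC} P.~B\"urgisser, A.~A. Erg\"ur and J.~Tonelli-Cueto, On the number of real zeros of random fewnomials, \emph{SIAM J. Appl. Algebra Geom.} 3 (2019), 721--732.

\bibitem{Du} G.~F.~D. Duff, Limit-cycles and rotated vector fields, \emph{Ann. of Math.} 57 (1953), 15--31.

\bibitem{ETT} A.~A. Erg\"ur, M.~L. Telek and J.~Tonelli-Cueto, On the number of real zeros of random sparse polynomial systems, arXiv:2306.06784.

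\bibitem{GS} A.~Gasull and P.~Santana, On a variant of Hilbert's 16th problem, \emph{Nonlinearity} 37 (2024).

\bibitem{Ge} A.~Gerko (contributor), Superpolynomially many limit cycles in planar polynomial systems, preprint, Hexagon 2612.06171 (2026), as cited in D.~Frijio, arXiv:2612.49731.

\bibitem{Il} Yu.~Ilyashenko, Centennial history of Hilbert's 16th problem, \emph{Bull. Amer. Math. Soc.} 39 (2002), 301--354.

\bibitem{kho} A.~G. Khovanskii, \emph{Fewnomials}, Amer. Math. Soc., 1991.

\bibitem{KLN} M.~Krishnapur, E.~Lundberg and O.~Nguyen, The number of limit cycles bifurcating from a randomly perturbed center, preprint (2021).

\bibitem{Lu} E.~Lundberg, Limit cycle enumeration in random vector fields, \emph{Trans. Amer. Math. Soc.} 376 (2023).

\bibitem{Mi} J.~Milnor, On the Betti numbers of real varieties, \emph{Proc. Amer. Math. Soc.} 15 (1964), 275--280.

\bibitem{Pe} L.~Perko, \emph{Differential Equations and Dynamical Systems}, 3rd ed., Springer, 2001.

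\bibitem{Sm} S.~Smale, Mathematical problems for the next century, \emph{Math. Intelligencer} 20 (1998), 7--15.

\bibitem{WW} M.~Wang and J.~Wang, Positive roots of fewnomial systems: unified lower and upper bounds, and a sharp bivariate five-monomial bound, arXiv:2612.11382.

\bibitem{Yo} Y.~Yomdin, The geometry of critical and near-critical values of differentiable mappings, \emph{Math. Ann.} 264 (1983), 495--515.

\end{thebibliography}

\end{document}
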